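\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.18in]{geometry}
\usepackage{tikz}

\title{Cohomology of rotational tiling spaces via Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Or}{\Omega^{\mathrm{rot}}}
\newcommand{\cH}{\check{H}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\begin{abstract}
A short proof is given of Walton's spectral sequence for the integral \v{C}ech cohomology of the Euclidean hull of a planar tiling, including the formula for its boundary map. Once a small disc is removed about every vertex, the hull becomes a product with the circle. The result follows by comparing two Mayer--Vietoris sequences, and the boundary map is read off from the indices of a vector field.
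\end{abstract}
\maketitle

\section*{Introduction}

The \emph{Euclidean hull} $\Or$ of a tiling $\T$ of the plane is the space of all tilings whose patches occur in $\T$ up to rigid motion. The circle acts on it by rotation about the origin, with quotient $\Omega^0$. The \v{C}ech cohomology of the quotient is usually the easier to calculate, and one would like to recover that of $\Or$ from it. For a free action the Gysin sequence would relate the two. But the hull may contain tilings with rotational symmetry, as it does for the Penrose and pinwheel tilings, and then $\Or \to \Omega^0$ is not a principal bundle.

Barge, Diamond, Hunton and Sadun \cite{BDHS10} gave a spectral sequence for substitution tilings having finitely many exceptional orbits, all of one order. For the pinwheel tilings, Moustafa \cite{Mou10} obtained $\cH^3(\Or) \cong \cH^2(\Omega^0)$ by deleting the exceptional orbits and applying the Gysin sequence to the remainder. The general result, for tilings of Euclidean finite local complexity, is due to Walton \cite[Theorems 2.1 and 2.2]{Wal17b}; an earlier version is in \cite{Wal14}. It is a spectral sequence with two rows, whose content in positive degrees is an isomorphism $\cH^3(\Or) \cong \cH^2(\Omega^0)$, the vanishing of the higher groups, and an exact sequence
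\[
0 \to \cH^1(\Omega^0) \to \cH^1(\Or) \to \Z \xrightarrow{[\omega]} H_0(\T^0) \to \cH^2(\Or) \to \cH^1(\Omega^0) \to 0.
\]
Here $H_0(\T^0)$ is the `Euclidean pattern-equivariant' (ePE) homology group of \cite{Wal17a}, and $\omega$ is an explicit chain of winding numbers. Hunton and Walton \cite{HunWal21} later developed methods which work in every dimension, but these assume translational finite local complexity and so exclude, for example, the pinwheel tilings.

Walton's proof begins with a CW decomposition of the three-dimensional group of rigid motions. Its pattern-equivariant cohomology is identified with $\cH^\bullet(\Or)$ using approximants, and is converted to homology by a Poincar\'{e} duality theorem. The chain complex is then filtered, and the resulting terms are converted back to cohomology by a second duality theorem, for chains satisfying divisibility conditions at points of symmetry. Both dualities rest on the theory developed in \cite{Wal17a}.

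In this paper we give a proof which needs none of these steps. We cut a small disc out of the plane about \emph{every} vertex, symmetric or not. What remains carries a locally defined unit vector field, and this trivialises the circle action on the corresponding part of the hull. The Mayer--Vietoris sequences of $\Or$ and $\Omega^0$ then have a map in common, and the theorem follows. The group $H_0(\T^0)$ and the chain $\omega$ both come from counting winding numbers around the discs. Exceptional orbits need no separate treatment: all that we use about them is that a finite covering of a circle has non-zero degree.

The model for the argument is the classical calculation of the homology of a Seifert fibred space by drilling out solid tori \cite{Sei33}. Cutting a tiling into thickened vertices, thickened edges and shrunken tiles is familiar from \cite{BDHS10}, and the view of $\omega$ as the winding of an arrow passed from tile to tile is Walton's. Our contribution is to see that these ideas, applied to the hull itself, prove the whole theorem from textbook properties of \v{C}ech cohomology.

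Section \ref{sec: prelim} contains the definitions and the properties of \v{C}ech cohomology that we use. In Section \ref{sec: main} we obtain the spectral sequence (Theorem \ref{thm: ss}) and its boundary map (Theorem \ref{thm: boundary}). Section \ref{sec: examples} illustrates them with two examples.

\section{Preliminaries} \label{sec: prelim}

\subsection{Polytopal Tilings}

We identify the plane with $\C$ and its rotations about the origin with the unit circle $S^1$. A \emph{rigid motion} is an orientation preserving isometry. By a \emph{tiling} we mean a regular CW decomposition of $\C$ with straight edges, whose cells may carry labels. Its \emph{tiles} are the closed $2$-cells, which need not be convex, and its \emph{patches} are the finite labelled subcomplexes. The tiles within distance $r$ of a cell $c$ form the \emph{$r$-patch at $c$}. The \emph{$r$-type} of $c$ is the pair consisting of $c$ and its $r$-patch, taken up to rigid motion.

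Throughout, $\T$ is a tiling satisfying the two hypotheses of \cite{Wal17b}:
\begin{itemize}
\item \emph{Euclidean finite local complexity} (\emph{eFLC}): for each $r$, the cells of $\T$ have finitely many $r$-types.
\item \emph{Trivial cell isotropy}: for some $r_0$, a rigid motion which preserves a cell and its $r_0$-patch fixes that cell pointwise.
\end{itemize}
The second can be arranged by subdivision \cite{Wal17a}. We do not assume that $\T$ is repetitive or aperiodic.

An assignment of data to cells is \emph{ePE} if, for some $r$, it is respected by every rigid motion taking one cell and its $r$-patch to another cell and its $r$-patch. Fix an ePE orientation of the edges and an ePE choice of unit vector $\tau_t \in S^1$ for each tile $t$. These exist by trivial cell isotropy: make a choice for one cell of each $r_0$-type and transport it by rigid motions. For instance, if the labelled tiles have no symmetries then $\tau_t$ may be the rotation taking a fixed prototile to a translate of $t$, as in \cite{Wal17b}.

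Write $e(\mathrm{l})$ and $e(\mathrm{r})$ for the tiles on the left and right of an edge $e$. The ratio $\tau_{e(\mathrm{l})}/\tau_{e(\mathrm{r})}$ depends only on the $r$-type of $e$ for large $r$, so we may also fix an ePE choice of numbers $\rho_e \in \R$ with
\begin{equation} \label{eq: rho}
\tau_{e(\mathrm{l})} = \exp(i\rho_e)\, \tau_{e(\mathrm{r})}.
\end{equation}

\subsection{Rotational Tiling Spaces}

The \emph{Euclidean hull} $\Or$ consists of the tilings $T$ each of whose patches is a rigid motion of a patch of $\T$. Two tilings are close if they agree on a large ball about the origin after a small rigid motion. This makes $\Or$ a compact metrisable space in which the rigid motions of $\T$ are dense \cite{Sad08}; in particular it is connected. Let $\pi \colon \Or \to \Omega^0 = \Or/S^1$ be the quotient map. Any ePE data for $\T$ extend, by the same local rule, to every $T \in \Or$.

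For $k = 0,1,2$, let $\Xi_k$ be the set of pairs $(T,c)$ up to rigid motion, where $T \in \Or$ and $c$ is a $k$-cell of $T$. Such a class is the same thing as a compatible sequence of $r$-types, $r = 1,2,\ldots$. So $\Xi_k$ is an inverse limit of finite sets, and as such is a compact, totally disconnected Hausdorff space.

\subsection{Pattern-Equivariant Homology}

Let $C_k$ be the group of \emph{ePE $k$-chains}, the ePE integer valued functions on the $k$-cells of $\T$. These are the functions which depend only on the $r$-type for some $r$, so $C_k$ is the group $C(\Xi_k,\Z)$ of continuous functions $\Xi_k \to \Z$. For a vertex $v$ of an edge $e$, put $\epsilon(v,e) = 1$ if $e$ points away from $v$, and $\epsilon(v,e) = -1$ otherwise. The cellular boundary $\partial \colon C_1 \to C_0$ is
\begin{equation} \label{eq: boundary}
(\partial \sigma)(v) = -\sum_{e \ni v} \epsilon(v,e)\, \sigma(e),
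\end{equation}
and the degree zero \emph{ePE homology} is by definition $H_0(\T^0) = C_0/\partial C_1$.

\subsection{\v{C}ech Cohomology}

Coefficients are integral unless shown. We use the following standard properties of \v{C}ech cohomology on compact Hausdorff spaces; see \cite[Chapters IX and X]{EilSte52} and \cite[Chapter 6]{Spa66}, and \cite{Bru34} for the description of $\cH^1$.
\begin{enumerate}
\item It satisfies the Eilenberg--Steenrod axioms. Excision and the Mayer--Vietoris sequence hold for every cover by two closed sets.
\item A class which vanishes on a closed set vanishes on a neighbourhood of that set.
\item $\cH^0(X) = C(X,\Z)$, and $\cH^1(X)$ is the group of homotopy classes $[f]$ of maps $f \colon X \to S^1$.
\item There is a K\"{u}nneth isomorphism $\cH^k(X \times S^1) \cong \cH^k(X) \oplus \cH^{k-1}(X)$, natural in $X$, the first summand being pulled back from $X$. For $k=1$, the second component of $[f]$ is the function $x \mapsto \deg f(x,-)$.
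\end{enumerate}

\begin{lemma} \label{lem: fibres}
Let $p \colon X \to \Xi$ be a continuous surjection of compact Hausdorff spaces, with $\Xi$ totally disconnected. A class in $\cH^k(X)$ which vanishes on every fibre of $p$ is zero. If the fibres are connected then $\cH^0(X) = C(\Xi,\Z)$.
\end{lemma}

\begin{proof}
By (2) and compactness, each point of $\Xi$ has a clopen neighbourhood over which the class vanishes. Finitely many of these cover $\Xi$, and we may shrink them to be disjoint. Then $X$ is a finite disjoint union of clopen sets on which the class vanishes. The second claim holds because $p$ is a quotient map.
\end{proof}

\section{The Spectral Sequence and Boundary Map} \label{sec: main}

\begin{theorem}[Walton] \label{thm: ss}
For a tiling $\T$ of the plane with eFLC and trivial cell isotropy, there is a homological spectral sequence $E^2_{p,q} \Rightarrow \cH^{3-p-q}(\Or)$ whose second page is zero apart from the entries
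\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
q=1 & H_0(\T^0) & \cH^1(\Omega^0) & \cH^0(\Omega^0) \\
q=0 & \cH^2(\Omega^0) & \cH^1(\Omega^0) & \cH^0(\Omega^0) \\ \hline
 & p=0 & p=1 & p=2
\end{array}
\]
\end{theorem}

In \cite{Wal17b} the limit is also written as $H_\bullet(\T^{\mathrm{rot}})$, the cellular model for $\cH^{3-\bullet}(\Or)$ set up in the preliminaries of that paper. We reach the \v{C}ech groups directly, so that model plays no part here.

Both $\cH^0(\Or)$ and $\cH^0(\Omega^0)$ are $\Z$, and a spectral sequence of this shape has room for just one differential, from $E^2_{2,0}$ to $E^2_{0,1}$. To give such a spectral sequence with the stated limit is therefore to give a homomorphism $d \colon \Z \to H_0(\T^0)$ and exact sequences
\begin{gather}
0 \to \cH^1(\Omega^0) \to \cH^1(\Or) \to \ker d \to 0, \label{eq: H1} \\
0 \to \coker d \to \cH^2(\Or) \to \cH^1(\Omega^0) \to 0, \label{eq: H2}
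\end{gather}
and to show that
\begin{equation} \label{eq: H3}
\cH^3(\Or) \cong \cH^2(\Omega^0), \qquad \cH^k(\Or) = 0 \ \text{ for } k > 3.
\end{equation}

We cut each tiling of the hull into closed pieces, as in Figure \ref{fig: pieces}. By eFLC we may rescale so that the closed unit \emph{discs} about the vertices are disjoint, each meeting only the cells which contain its centre. The \emph{band} of an edge is the set of points within distance $\delta$ of it and outside the open discs. By eFLC again, we may fix $\delta > 0$ so small that the bands are disjoint and each meets only the discs at its two ends. The \emph{core} of a tile is the closure of what is left of it; this is homeomorphic to a closed disc.

Let $I = [0,1]$. A band is a union of segments parallel to its edge, and so has coordinates $(y,s) \in I \times I$. Here $y$ is normalised length along the segments, in the direction of the edge, and $s$ increases linearly from $0$ on the right side of the band to $1$ on the left. The band meets the cores exactly where $s \in \partial I$. Note that
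\begin{equation} \label{eq: crossing}
\begin{gathered}
\text{going anticlockwise around the boundary of the disc at $v$,} \\
\text{$s$ changes by $\epsilon(v,e)$ across the band of $e$.}
\end{gathered}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate (a) at (0,0);
\coordinate (b) at (5,0);
\coordinate (c) at (2,3);
\draw[gray!35, line width=9pt] (a)--(b) (b)--(c) (c)--(a) (a)--(-1.2,-0.6) (b)--(6.2,-0.6) (c)--(2,4);
\foreach \p in {a,b,c} {\draw[fill=white] (\p) circle (0.6);}
\draw (a)--(b) (b)--(c) (c)--(a) (a)--(-1.2,-0.6) (b)--(6.2,-0.6) (c)--(2,4);
\foreach \p in {a,b,c} {\fill (\p) circle (1.5pt);}
\draw[-stealth, thick] (2.3,0)--(2.6,0);
\node at (2.25,1.35) {\small core};
\node at (4.35,1.75) {\small band};
\node at (0.9,3.2) {\small disc};
\node at (2.45,0.38) {\scriptsize $s=1$};
\node at (2.45,-0.38) {\scriptsize $s=0$};
\end{tikzpicture}
\caption{The discs, bands and core around one tile.}
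\label{fig: pieces}
\end{figure}

Define closed, rotation invariant subspaces of $\Or$ by the position of the origin:
\begin{align*}
V &= \{T \mid 0 \text{ is a vertex}\}, & A &= \{T \mid 0 \text{ lies in a band or a core}\}, \\
N &= \{T \mid 0 \text{ lies in a disc}\}, & L &= N \cap A.
\end{align*}
A bar denotes the image under $\pi$. Thus $\Or = N \cup A$ and $\Omega^0 = \bar{N} \cup \bar{A}$, with $\bar{N} \cap \bar{A} = \bar{L}$. With $D$ the closed unit disc, the map $(T,z) \mapsto T - z$ gives homeomorphisms
\begin{equation} \label{eq: tube}
V \times D \cong N, \qquad V \times S^1 \cong L.
\end{equation}

Each of $V$, $N$, $L$, $\bar{N}$ and $\bar{L}$ maps onto $\Xi_0$, by marking the vertex nearest the origin. Let $T \in V$, and let $G \leq S^1$ be its stabiliser, which is finite because it freely permutes the edges at $0$. By \eqref{eq: tube}, the fibres over the class of $(T,0)$ are:
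\begin{equation} \label{eq: table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
V & N & L & \bar{N} & \bar{L} \\ \hline
S^1/G & (S^1/G) \times D & (S^1/G) \times S^1 & D/G & \partial D/G \\
\text{circle} & \text{solid torus} & \text{torus} & \text{disc} & \text{circle}
\end{array}
\end{equation}
By Lemma \ref{lem: fibres}, each of these five spaces has $\cH^0 = C_0$, and has no cohomology in the degrees in which its fibres have none.

For a map $f \colon L \to S^1$ and $T \in V$, let $(\ind f)(T)$ be the degree of the loop $z \mapsto f(T-z)$, $z \in S^1$. This defines the \emph{index} homomorphism
\[
\ind \colon \cH^1(L) \to \cH^0(V) = C_0.
\]
The index of a class on $A$ means the index of its restriction to $L$.

\begin{lemma} \label{lem: discs}
The sequence $0 \to \cH^1(N) \to \cH^1(L) \xrightarrow{\ind} C_0 \to 0$ is exact, and ${\ind} \circ \pi^*$ is injective on $\cH^1(\bar{L})$.
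\end{lemma}

\begin{proof}
The first claim is the K\"{u}nneth formula applied to \eqref{eq: tube}. For the second, the loop $z \mapsto \pi(T-z)$ runs $|G|$ times around the fibre $\partial D/G$ of $\bar{L}$. So if $\ind(f \circ \pi) = 0$ then $f$ has degree zero on every fibre, and $[f] = 0$ by Lemma \ref{lem: fibres}.
\end{proof}

\begin{lemma} \label{lem: bands}
The space $\bar{A}$ is connected, $\cH^k(\bar{A}) = 0$ for $k \geq 2$, and ${\ind} \circ \pi^*$ maps $\cH^1(\bar{A})$ onto $\partial C_1$.
\end{lemma}

\begin{proof}
The complement $P$ of the open discs of $\T$ is connected, and $x \mapsto \pi(\T - x)$ maps $P$ onto a dense subset of $\bar{A}$. So $\bar{A}$ is connected.

Write $\bar{A} = B \cup K$, where the origin lies in a band for $B$ and in a core for $K$. No non-trivial rigid motion preserves both a tiling and one of its edges or tiles. Hence the map $K \to \Xi_2$ which marks the tile at the origin has cores for fibres, and $\cH^k(K) = 0$ for $k \geq 1$ by Lemma \ref{lem: fibres}. Likewise, marking the edge and recording the coordinates $(y,s)$ of the origin is a continuous bijection, and so a homeomorphism, from $B$ to $\Xi_1 \times I \times I$. By excision and the suspension isomorphism,
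\[
\cH^k(\bar{A},K) \cong \cH^k(\Xi_1 \times I \times I,\ \Xi_1 \times I \times \partial I) \cong \cH^{k-1}(\Xi_1),
\]
which is $C_1$ for $k=1$ and zero otherwise. The exact sequence of the pair shows that $\cH^k(\bar{A}) = 0$ for $k \geq 2$, and that $C_1 \to \cH^1(\bar{A})$ is onto. This map sends $\sigma$ to the class of the function $f_\sigma$ which equals $1$ on the cores and $\exp(2\pi i \sigma(e) s)$ on the band of $e$. By \eqref{eq: crossing} and \eqref{eq: boundary}, $\ind(f_\sigma \circ \pi) = -\partial \sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ss}]
For $T \in \Or$, define a unit vector field outside the open discs of $T$ by
\begin{equation} \label{eq: field}
\theta_T = \begin{cases}
\tau_t & \text{on the core of } t; \\
\exp(i \rho_e s)\, \tau_{e(\mathrm{r})} & \text{on the band of } e.
\end{cases}
\end{equation}
It is continuous by \eqref{eq: rho}, and is given by a local rule which commutes with rigid motions. So $\theta(T) = \theta_T(0)$ defines a continuous map $\theta \colon A \to S^1$ with $\theta(uT) = u\,\theta(T)$ for every rotation $u$. It follows that
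\[
(\pi,\theta) \colon A \to \bar{A} \times S^1
\]
is a continuous bijection, hence a homeomorphism, and that it takes $L$ to $\bar{L} \times S^1$. Recall that $\bar{A}$ is connected and that neither $\bar{A}$ nor $\bar{L}$ has cohomology above degree one. The K\"{u}nneth formula therefore gives $\cH^k(A) = 0$ for $k \geq 3$ and
\begin{equation} \label{eq: split}
\cH^1(A) = \pi^* \cH^1(\bar{A}) \oplus \Z[\theta] \cong \cH^1(\bar{A}) \oplus \Z,
\end{equation}
and it identifies the restriction $\cH^2(A) \to \cH^2(L)$ with the restriction $j \colon \cH^1(\bar{A}) \to \cH^1(\bar{L})$.

By \eqref{eq: table}, the Mayer--Vietoris sequence of $\Omega^0 = \bar{N} \cup \bar{A}$ reduces to
\begin{equation} \label{eq: MV0}
0 \to \cH^1(\Omega^0) \to \cH^1(\bar{A}) \xrightarrow{j} \cH^1(\bar{L}) \to \cH^2(\Omega^0) \to 0.
\end{equation}
In the sequence of $\Or = N \cup A$, the map $\cH^0(N) \to \cH^0(L)$ is onto, $\cH^k(N) = 0$ for $k \geq 2$, and $\cH^k(L) = 0$ for $k \geq 3$, again by \eqref{eq: table}. So $\cH^k(\Or) = 0$ for $k > 3$. By Lemma \ref{lem: discs} we may cancel $\cH^1(N)$ against its image in $\cH^1(L)$, which leaves the exact sequence
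\begin{multline} \label{eq: MVrot}
0 \to \cH^1(\Or) \to \cH^1(A) \xrightarrow{\ind} C_0 \to \cH^2(\Or) \\
\to \cH^1(\bar{A}) \xrightarrow{j} \cH^1(\bar{L}) \to \cH^3(\Or) \to 0.
\end{multline}

Define $d \colon \Z \to H_0(\T^0)$ by $d(1) = [\ind \theta]$. By \eqref{eq: MV0}, $j$ has kernel $\cH^1(\Omega^0)$ and cokernel $\cH^2(\Omega^0)$. On the first summand of \eqref{eq: split}, the index has kernel $\ker j$ by Lemma \ref{lem: discs}, and image $\partial C_1$ by Lemma \ref{lem: bands}. So on the whole of $\cH^1(A)$ its cokernel is
\[
C_0/(\partial C_1 + \Z \ind \theta) = \coker d,
\]
and its kernel projects onto $\{n \in \Z \mid n \ind \theta \in \partial C_1\} = \ker d$, with kernel $\ker j \cong \cH^1(\Omega^0)$. Substituting into \eqref{eq: MVrot} gives \eqref{eq: H1}, \eqref{eq: H2} and \eqref{eq: H3}.
\end{proof}

The boundary map is described in \cite{Wal17b} by the ePE $0$-chain
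\[
\omega(v) = \frac{1}{2\pi} \sum_{e \ni v} \epsilon(v,e)\, \rho_e.
\]

\begin{theorem}[Walton] \label{thm: boundary}
The boundary map $d \colon E^2_{2,0} \to E^2_{0,1}$ of the spectral sequence above sends a generator of $E^2_{2,0} \cong \Z$ to $[\omega] \in H_0(\T^0)$.
\end{theorem}

\begin{proof}
Go once anticlockwise around the boundary of the disc at $v$. The field \eqref{eq: field} is constant along each core and, by \eqref{eq: crossing}, turns through $\epsilon(v,e) \rho_e$ across the band of $e$. Hence $\ind \theta = \omega$.
\end{proof}

The result over real coefficients, \cite[Theorem 8]{BDHS10} and \cite[Corollary 2.3]{Wal17b}, also follows without duality.

\begin{corollary}
For every $k$, $\cH^k(\Or;\R) \cong \cH^k(\Omega^0;\R) \oplus \cH^{k-1}(\Omega^0;\R)$.
\end{corollary}

\begin{proof}
For compact spaces $\cH^k(-;\R) = \cH^k(-) \otimes \R$, so we tensor \eqref{eq: H1}--\eqref{eq: H3} with $\R$. Since $\rho \in C_1 \otimes \R$ and $\omega = -\partial \rho / 2\pi$, the map $d$ becomes zero. It remains to show that $H_0(\T^0) \otimes \R \cong \cH^2(\Omega^0) \otimes \R$.

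The map ${\ind} \circ \pi^*$ embeds $\cH^1(\bar{L})$ in $C_0$ and takes the image of $j$ onto $\partial C_1$. By \eqref{eq: MV0}, it is enough that this embedding has torsion cokernel. The edges at a vertex $v$ cut the boundary of its disc into $n_v$ arcs; let $m$ be a common multiple of the finitely many values of $n_v$. Given $\sigma \in C_0$, define $f \colon \bar{L} \to S^1$ to be $1$ at the ends of each arc about $v$, and to make $m\sigma(v)/n_v$ turns at constant speed as the arc is traversed anticlockwise. Then $\ind(f \circ \pi) = m\sigma$.
\end{proof}

\section{Cohomology of the Square and Penrose Tilings} \label{sec: examples}

\subsection{The Square Tiling}

Let $\T$ be the barycentric subdivision of the periodic tiling by squares. Write $a$, $b$ and $c$ for the indicator chains of the corners, the centres and the midpoints of sides, which form a basis of $C_0$. The three types of edge give the relations $4a = 4b = 2c$ in $H_0(\T^0)$. In each triangle, let $\tau_t$ point from the centre of its square towards the midpoint. We may take $\rho_e = \pi/2$ on edges from centres to corners, $\rho_e = \pi$ on edges from midpoints to corners, and $\rho_e = 0$ on the rest. Then $\omega = b + c - 3a$, and
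\[
\coker d \cong \langle a,b \mid 2a = 2b \rangle \cong \Z \oplus \Z/2.
\]
Since $\Omega^0$ is a sphere, \eqref{eq: H2} shows that this group is $\cH^2(\Or)$. The answer may be checked independently: $\Or$ is the mapping torus of a quarter turn of the $2$-torus, a closed orientable $3$-manifold with first homology $\Z \oplus \Z/2$.

\subsection{The Penrose Tilings}

For the kite and dart tilings we quote the input data from \cite{Wal17a} and \cite[\S3]{Wal17b}. The groups $\cH^k(\Omega^0)$ are $\Z$, $\Z$, $\Z^2$ for $k = 0,1,2$, the group $H_0(\T^0)$ is $\Z^2 \oplus \Z/5$, and $[\omega]$ generates its torsion subgroup. Hence $\ker d = 5\Z$ and $\coker d \cong \Z^2$. The sequences \eqref{eq: H1} and \eqref{eq: H2} split, and we recover Walton's groups $\cH^k(\Or) \cong \Z, \Z^2, \Z^3, \Z^2$ for $k = 0,1,2,3$.

\end{document}
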